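\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs,tabularx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{openquestion}{Question}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}

\title[Abelian groups without finite orbits]
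{Abelian Groups of Smooth Volume-Preserving Diffeomorphisms
without Finite Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every abelian group of diffeomorphisms of the two-sphere has a finite
orbit. We show that this fails in all sufficiently large dimensions,
even for volume-preserving $C^\infty$ diffeomorphisms. Balls, spheres
and all closed connected manifolds of even Euler characteristic carry
countable abelian groups of such diffeomorphisms with no finite orbit.
On each of these manifolds we also construct smooth volume-preserving
actions of $\Z^2$ whose smallest orbit is arbitrarily large. The first
construction uses infinitely many generators, and we do not settle the
problem for finitely generated groups. Both proofs insert a
one-fixed-point action of a finite group into nested tubular
neighborhoods.
\end{abstract}

\maketitle
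\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

A diffeomorphism of a compact manifold with nonzero Euler characteristic
has a periodic point. The finite orbit problem asks whether the same
holds for a commuting family: must an abelian group of diffeomorphisms
of such a manifold have a finite orbit? The basic cases are balls and
even-dimensional spheres.

In dimension two the known results are positive. Lima \cite{Lima} proved
that commuting vector fields on a closed surface of nonzero Euler
characteristic have a common zero. Bonatti \cite{Bonatti89} found a
common fixed point for commuting diffeomorphisms of $S^2$ that are
$C^1$-close to the identity. After work of Handel \cite{Handel},
Franks--Handel--Parwani \cite{FHP} showed that every abelian group of
orientation-preserving $C^1$ diffeomorphisms of $S^2$, finitely
generated or not, has an orbit with at most two points. They treated
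surfaces of higher genus in \cite{FHP2}.

Less is known in higher dimensions. For commuting vector fields there
are positive results in dimensions three and four
\cite{Bonatti92,BS}. Bonatti and Santiago \cite[\S1]{BS} describe the
fixed point question for commuting diffeomorphisms and vector fields as
wide open above dimension two, and suggest that the known theorems may
be instances of a general phenomenon. A common \emph{fixed} point is too
much to expect, since some finite abelian groups act smoothly on balls
without one (Oliver \cite{Oliver}). But finite groups cannot go much
further. By a theorem of Mundet i Riera \cite{Mundet}, if $\chi(M)\ne0$,
then every finite group acting on $M$ has an orbit whose size is bounded
in terms of $M$ alone.

We show that abelian groups of smooth diffeomorphisms need not have a
finite orbit, and that for $\Z^2$ there is no bound of this kind.

\subsection{Conventions}\label{sec:conventions}
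Smooth means $C^\infty$. A \emph{volume} is a smooth positive density,
so no orientation is needed. We give $\C^k$ the Lebesgue volume and
products the product volume. We write
\[
 \T=\{t\in\C:|t|=1\},\qquad B^k_r=\{z\in\C^k:|z|\le r\},
\]
and let $\T^k$ act diagonally on $\C^k$. The rotation field
$z\mapsto iz$ is denoted simply by $iz$.

Suppose that a vector field $Z$ on a manifold $U$ without boundary has
compact zero set. Then $\ind(Z,U)$ denotes the sum of the
Poincar\'e--Hopf indices of any field that equals $Z$ outside a compact
set and has only nondegenerate zeros.

Throughout we fix the homomorphism
\[
 \tau:\Z^2\to\R,\qquad \tau(a,b)=a+\sqrt2\,b .
\]
It maps every subgroup of finite index onto a dense subgroup of $\R$.
Hence, if $Y$ is a complete vector field, the finite orbits of the
action $\gamma\mapsto\exp(\tau(\gamma)Y)$ are exactly the zeros of $Y$.

\subsection{Main results}\label{sec:main-results}
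Our first result answers the finite orbit problem in the negative.

\begin{theorem}\label{thm:no-finite-orbit}
There is an integer $n_0$ with the following property. Let $n\ge n_0$,
and let $M$ be the closed $n$-ball or a closed connected $n$-manifold
with even Euler characteristic. For every volume on $M$, there is a
countable abelian group $G$ of volume-preserving $C^\infty$
diffeomorphisms of $M$ all of whose orbits are infinite.
\end{theorem}

In particular, this applies to every sphere of dimension at least $n_0$.

\begin{remark}\label{rem:isotopy}
The group may be chosen so that all its elements are smoothly isotopic
to the identity. If $\chi(M)\ne0$, each element then has a fixed point.
The argument is given at the end of Section~\ref{sec:completion}.
\end{remark}

With only two generators, we can make the smallest orbit as large as we
wish without changing the manifold.

\begin{theorem}\label{thm:two-generators}
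Let $M$ be as in Theorem~\ref{thm:no-finite-orbit}, with any volume. For
every $q\ge1$ there are two commuting volume-preserving $C^\infty$
diffeomorphisms of $M$ such that every orbit of the group they generate
has more than $q$ points.
\end{theorem}

Table~\ref{tab:scope} compares these statements with the earlier ones
for spheres.

\begin{table}[htbp]
\caption{Smooth orientation-preserving actions on $S^n$, with $n$ even.}
\label{tab:scope}
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{@{}ll>{\raggedright\arraybackslash}X@{}}
\toprule
Group & Dimension & Smallest orbit\\
\midrule
Abelian & $n=2$ & At most two points \cite{FHP}\\
Finite & Any & Bounded in terms of $n$ \cite{Mundet}\\
$\Z^2$ & $n\ge n_0$
 & Can be arbitrarily large (Theorem~\ref{thm:two-generators})\\
Countable abelian & $n\ge n_0$
 & Can be infinite (Theorem~\ref{thm:no-finite-orbit})\\
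\bottomrule
\end{tabularx}
\end{table}

\subsection{Two remaining questions}\label{sec:questions}
Our results fall short of the strongest possible statement in two
respects. First, when $\chi(M)\ne0$, every finitely generated subgroup
of the group we construct has finite orbits. Second, $n_0$ comes from a
theorem in equivariant surgery, and we have not estimated it.

\begin{openquestion}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item Does every finitely generated abelian group of $C^\infty$
diffeomorphisms of a compact manifold with nonzero Euler characteristic
have a finite orbit?
\item Does every abelian group of $C^\infty$ diffeomorphisms of $S^4$
have a finite orbit?
\end{enumerate}
\end{openquestion}

We also do not treat closed manifolds of odd Euler characteristic. The
parity assumption enters through Lemma~\ref{lem:tubes}.

\subsection{Proofs and organization}\label{sec:organization}
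The one deep input is the existence of smooth actions of finite abelian
groups on spheres with exactly one fixed point, due to Petrie
\cite{Petrie} and Laitinen--Morimoto \cite{LM}. Removing the fixed point
gives a fixed-point-free action on $\C^l$ that is diagonal near
infinity. If we regard it as an action of $\Z^2$, its diagonal weights
can be deformed. It can therefore be inserted into the normal directions
of a framed submanifold.

The inserted action has only finite orbits, so we compose it with a
commuting flow. The main step is to choose this flow so that its zeros
again form framed submanifolds of the \emph{same} codimension, around
which it rotates. A zero of negative index cannot be a center of
rotation. We replace such zeros by submanifolds, allowing their Euler
characteristic to be negative. The insertion can then be repeated
indefinitely in a fixed dimension, and each repetition at least triples
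the lower bound on the size of orbits.

The idea of pushing periodic orbits to higher periods through nested
families of sets is familiar from the construction of Bowen and Franks
\cite{BF} for one diffeomorphism. To preserve volume we solve a
divergence equation with a field tangent to a non-integrable
distribution, as in the nonholonomic Moser theorem of Khesin and Lee
\cite{KL}.

Part~\ref{part:model} constructs the local model.
Part~\ref{part:iteration} iterates it, first with the same two
generators and then with two new generators at every stage.

\part{The local model}\label{part:model}

\section{Finite actions and vector fields}\label{sec:preliminaries}

We shall straighten volumes with the following formula. If $J$ is a
smooth positive function near $0\in\R^m$, then
\begin{equation}\label{eq:radial}
 v\longmapsto\Bigl(m\int_0^1J(tv)\,t^{m-1}\,dt\Bigr)^{1/m}v
\end{equation}
is a diffeomorphism near $0$. Its Jacobian is $J$, as one sees in polar
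coordinates. It commutes with every linear isometry that preserves $J$,
and it depends smoothly on any parameters in $J$.

\subsection{A finite action that is linear near infinity}
A finite group $A$ is an \emph{Oliver group} if there is no chain
$P\trianglelefteq H\trianglelefteq A$ in which $P$ and $A/H$ have prime
power order and $H/P$ is cyclic. We use the following theorem of
Laitinen and Morimoto \cite{LM}:
\begin{quote}
\emph{Every Oliver group acts smoothly on some standard sphere with
exactly one fixed point.}
\end{quote}
For abelian Oliver groups of odd order, such actions on homotopy spheres
were first obtained by Petrie \cite{Petrie}.

From now on let
\[
 A=(\Z/105\Z)^2 .
\]
This group has three noncyclic Sylow subgroups. In any chain as above,
one of them would embed in $H/P$. Hence $A$ is an Oliver group.

Every subgroup $H$ of $A$ is abelian of odd order. So each nontrivial
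irreducible real representation of $H$ is a plane on which $H$ acts by
rotations, and its commuting algebra is $\C$. It follows that a real
representation $W$ with $W^H=0$ is isomorphic to a diagonal
representation on some $\C^j$. Its group of equivariant automorphisms is
a product of complex general linear groups, and is therefore connected.

\begin{lemma}\label{lem:finite-action}
There are $l\ge1$, a homomorphism $\lambda:A\to\T^l$, and a smooth
volume-preserving action of $A$ on $\C^l$ without fixed points, such
that $a\cdot z=\lambda(a)z$ whenever $|z|\ge1/4$.
\end{lemma}

\begin{proof}
Take an action on a standard sphere with exactly one fixed point. The
tangent representation at this point has no nonzero fixed vector, so it
is a diagonal representation $\lambda$ on some $\C^l$. The exponential
map of an invariant metric gives an equivariant embedding of $B_1^l$
centered at the fixed point. By the disk theorem \cite{Palais}, we can
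identify the sphere with $\C^l\cup\{\infty\}$ so that this embedding
becomes $z\mapsto z/|z|^2$. The resulting action on $\C^l$ has no fixed
point and equals $\lambda$ on $\{|z|\ge1\}$.

The average of Lebesgue volume over $A$ agrees with Lebesgue volume on
$\{|z|\ge1\}$ and gives $B_1^l$ the same mass. By Moser's theorem
\cite{Moser}, a diffeomorphism supported in $\{|z|<2\}$ carries one
volume to the other. Conjugate by this diffeomorphism and then by a
homothety.
\end{proof}

We fix this action and put
\begin{equation}\label{eq:n0}
 n_0=2l+6 .
\end{equation}

\begin{lemma}\label{lem:linear-zeros}
There is an $A$-invariant vector field $V$ on $\C^l$ that equals $iz$ on
$\{|z|\ge3/4\}$ and has finitely many zeros. Each zero $c$, with
stabilizer $H$, has a chart in $\{|z|<3/4\}$ with coordinates
\[
 (u,w)\in\C^k\times\C^{l-k},\qquad |u|<2,\quad |w|<2,
\]
centered at $c$, in which:
\begin{enumerate}[label=\textnormal{(\roman*)}]
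\item the volume is a constant multiple of Lebesgue volume;
\item $H$ acts trivially on $u$ and diagonally on $w$;
\item either $V=(iu,iw)$, or else $k\ge1$ and $V=(Lu,iw)$ for a real
linear map $L$ with $\det L<0$.
\end{enumerate}
The domains of these charts are pairwise disjoint and are permuted by
$A$.
\end{lemma}

We call the zero \emph{positive} in the first case of (iii) and
\emph{negative} in the second.

\begin{proof}
Average the function $|z|^2$ and the Euclidean metric over $A$. Neither
changes on $\{|z|\ge1/4\}$. Invariant Morse functions are dense among
invariant functions \cite{Wasserman}. After a small perturbation, cut
off in $\{1/4<|z|<1/2\}$, we thus have an invariant Morse function equal
to $|z|^2$ on $\{|z|\ge1/2\}$. Its gradient is $2z$ there. Replace it on
that region by
\[
 \bigl(2(1-\psi(|z|))+i\psi(|z|)\bigr)z,
\]
where $\psi$ vanishes near $1/2$ and equals $1$ on $[3/4,\infty)$. This
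creates no zero.

Choose one zero $c$ in each $A$-orbit. The exponential map followed by
\eqref{eq:radial} gives coordinates $v=(u,w)$ satisfying (i) and (ii),
in which $\{w=0\}$ is the whole fixed space of $H$. This space has even
dimension, because its invariant complement does. Since $c$ is
nondegenerate, a radial cutoff at a small scale replaces the field near
$c$ by its linear part without creating zeros.

The linear part is equivariant, so it has the form $L\oplus L'$. We can
join $L'$ to multiplication by $i$ through equivariant automorphisms. If
$\det L>0$, we can also join $L$ to multiplication by $i$ through
invertible maps. Otherwise we keep $L$ fixed. Let $L_r$ be the resulting
path, parametrized so that it is constant near $r=0$ and equals
$L\oplus L'$ for $r\ge\delta$, with $\delta$ small. The field
$v\mapsto L_{|v|}v$ is equivariant and vanishes only at $0$.

Insert this field, restrict the chart to a small neighborhood of $0$ and
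rescale it. Finally, transport the modification and the chart to the
rest of the orbit of $c$.
\end{proof}

\subsection{Concentrating the index on framed submanifolds}
Fix an even integer $e\ge6$. Let $P^e$ be the boundary of a ball in
$\R^{e+1}$ with two $1$-handles attached. Then
\[
 \chi(S^e)=2,\qquad \chi(P^e)=-2 .
\]

\begin{definition}\label{def:tube}
A \emph{base} is one of the manifolds $S^e$, $P^e$ and $E=\C^{e/2}$,
each with a fixed volume. A \emph{$k$-tube} with base $\Sigma$, in an
$(e+2k)$-manifold with a volume, is a proper embedding of
$\Sigma\times B_3^k$ that pulls the volume back to a constant multiple
of the product volume. Its \emph{core} is the image of
$\Sigma\times\{0\}$. A \emph{tube} means an $l$-tube.
\end{definition}

We identify a tube $T$ with its image, write $(\sigma,z)$ for its
coordinates, and put $T(r)=\{|z|\le r\}\subset T$. To \emph{thin} a tube
is to restrict it to some $T(r)$ and rescale $z$. This changes neither
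the field $(0,iz)$ nor a diagonal action.

\begin{lemma}\label{lem:tubes}
Let $U$ be a connected manifold without boundary, of dimension $e+2k$
with $k\ge1$, and with a volume. Let $Z$ be a vector field on $U$ with
compact zero set and even index. Then there are finitely many disjoint
$k$-tubes with closed bases, contained in one coordinate ball, and a
field $Z'$ such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $Z'=Z$ outside a compact set;
\item $Z'$ is the normal rotation field $(0,iz)$ on each $k$-tube;
\item $Z'$ vanishes only on their cores.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a nonempty disjoint union of copies of $S^e$ and $P^e$ with
$\chi(S)=\ind(Z,U)$. It embeds in $\R^{e+1}$, and hence in a coordinate
ball of $U$ with trivial normal bundle. Applying \eqref{eq:radial} in
the normal fibers and rescaling, we obtain disjoint $k$-tubes around the
components of $S$.

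Choose a field that equals $(0,iz)$ near these $k$-tubes, equals $Z$
outside a compact set, and has only nondegenerate zeros elsewhere. Its
total index is $\ind(Z,U)$. The $k$-tubes contribute $\chi(S)$, as one
sees by adding a field on $S$ with nondegenerate zeros. Hence the
indices of the remaining zeros add up to $0$.

Since $S$ has codimension at least two, the complement of the $k$-tubes
is connected. The remaining zeros therefore lie in a ball in this
complement. The field has degree zero on the boundary of that ball, so
by Hopf's theorem it can be redefined inside without zeros.
\end{proof}

\subsection{Removing the divergence}
For the trivial action, the next lemma also follows from Gromov's convex
integration \cite{Gromov}. We need an equivariant version and prove it
directly.

\begin{lemma}\label{lem:divergence}
Let $A$ act smoothly, possibly trivially, on a connected manifold $Q$
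without boundary, of dimension $n\ge8$, preserving a volume. Let $Y$ be
a nowhere vanishing invariant field whose divergence has compact support
and integral zero. Then there is a nowhere vanishing invariant
divergence-free field that equals $Y$ outside a compact set.
\end{lemma}

\begin{proof}
As $Q$ is connected, there is a compactly supported field $Z_0$ with
$\dv Z_0=\dv Y$. Let $C$ be a compact invariant set containing its
support.

\textit{1. An invariant non-integrable hyperplane field.}
We claim that there is an invariant $1$-form $\alpha$ such that
\begin{equation}\label{eq:nonintegrable}
 \alpha(Y)>0\quad\text{and}\quad d\alpha|_{\ker\alpha}\ne0
 \qquad\text{at every point of }C .
\end{equation}
The first condition defines an open set $\mathcal O$ of invariant forms.
It is nonempty, since it contains the dual of $Y$ for an invariant
metric.

Let $F$ be a component of the set of points with stabilizer exactly $H$,
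and put $s=\dim F$. For $x\in F$ write $T_xQ=T_xF\oplus W$, where $W$ is
a sum of $(n-s)/2$ rotation planes. We have $s\ge1$, because
$Y(x)\in T_xF$. A nonzero $H$-invariant covector vanishes on $W$. So the
space of $H$-invariant $2$-forms on its kernel has dimension at least
\[
 \frac{(s-1)(s-2)}2+\frac{n-s}2
 =s+\frac{(s-3)^2+n-7}{2}>s .
\]
Thus, among $H$-invariant pairs $(\alpha_x,d\alpha_x)$ with
$\alpha_x\ne0$, those that violate the second condition form a
submanifold of codimension greater than $s$.

Work in a small linearizing chart at a point of $F$, disjoint from its
translates by $A\setminus H$. By adding to $\alpha$ an $H$-invariant
form with affine coefficients, we can change $(\alpha_x,d\alpha_x)$ at
any point of $F$ in the chart by an arbitrary $H$-invariant pair. Such a
perturbation can be cut off and extended $A$-invariantly. By Sard's
theorem, the forms that satisfy \eqref{eq:nonintegrable} on a given
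compact subset of $F\cap C$ in the chart are dense in $\mathcal O$. They
also form an open set. Countably many such compact sets cover $C$, and
the claim follows from Baire's theorem.

\textit{2. A correction tangent to $\ker\alpha$.}
Near each point of $C$ there are fields $X_1,X_2$ tangent to
$\ker\alpha$ with $\alpha([X_1,X_2])\ne0$. By a partition of unity,
$Z_0$ is the sum of a field tangent to $\ker\alpha$ and finitely many
terms $f[X_1,X_2]$, all supported in $C$. The formal adjoint of a field
$X$ is $g\mapsto-\dv(gX)$. Taking the adjoint of
$[X_1,X_2]=X_1X_2-X_2X_1$ gives
\[
 \dv\bigl(f[X_1,X_2]\bigr)
 =\dv\bigl(\dv(fX_2)\,X_1-\dv(fX_1)\,X_2\bigr).
\]
Hence there is a field $Z$ supported in $C$ with $\alpha(Z)=0$ and
$\dv Z=\dv Y$. These properties survive averaging over $A$, so we may
take $Z$ invariant. The field $Y-Z$ is divergence-free. It has no zero,
since $\alpha(Y-Z)>0$ on $C$.
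\end{proof}

\section{Splitting a tube}\label{sec:model}

Let $K$ be a free abelian group of rank two. A homomorphism
$t:K\to\T^l$ defines a \emph{diagonal action}
\[
 \gamma\cdot(\sigma,z)=(\sigma,t(\gamma)z).
\]
We call it \emph{irrational} if each of the $l$ coordinates of $t$ has
infinite image. In that case every point with $z\ne0$ has an infinite
orbit.

The next definition is needed only for balls. A tube in $E\times\C^l$ is
\emph{straight} if it either has a closed base and lies in
$\{|\sigma|<1\}$, or has base $E$ and is of the form
$(\sigma,z)\mapsto(\sigma,\phi(z))$.

\begin{proposition}\label{prop:model}
For each base $\Sigma$ there are a smooth volume-preserving action
$\rho_\Sigma$ of $\Z^2$ on $\Sigma\times\C^l$ and a finite family
$\cT_\Sigma$ of disjoint tubes in $\{|z|<1\}$ such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item on $\{|z|\ge1\}$ the action is diagonal and irrational;
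\item the action permutes the tubes, and the stabilizer of each tube has
index at least $3$ and acts on it by an irrational diagonal action;
\item every point outside the cores has an infinite orbit;
\item if $\Sigma=E$, then the tubes are straight, the action preserves
$\max\{|\sigma|,1\}$, and it preserves $\sigma$ on the tubes with base
$E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A$ act on the second factor of $\Sigma\times\C^l$. We modify the
invariant field $(0,V)$ of Lemma~\ref{lem:linear-zeros} until it is
divergence-free and rotates around each component of its zero set. In
Steps 1 and 2 we work near $\Sigma\times\{c\}$, for one zero $c$ in each
$A$-orbit, and transport the result by $A$.

If $c$ is positive, no change is needed in these two steps. The set
$\Sigma\times\{|(u,w)|\le1\}$, rescaled, is a tube on which the field is
the normal rotation field. So suppose that $c$ is negative.

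\textit{1. The fixed space of a negative zero.}
We construct a field $Z$ on $\Sigma\times\C^k$ that equals $(0,Lu)$ for
$|u|\ge1$. It will vanish only on the cores of finitely many disjoint
$k$-tubes in $\{|u|<1\}$, and it will be the normal rotation field on
each of them.

If $\Sigma$ is closed, the field $(0,Lu)$ has the even index
$-\chi(\Sigma)$ on $\Sigma\times\{|u|<1\}$, and Lemma~\ref{lem:tubes}
gives $Z$.

If $\Sigma=E$, choose a field $V_1$ on $\C^k$ that equals $iu$ for
$|u|\le1/3$ and $Lu$ for $|u|\ge2/3$. Let $\kappa\ge0$ be a smooth
function that is positive exactly on the shell $\{1/3<|u|<2/3\}$. The
field
\[
 (\kappa(u)\,i\sigma,\ V_1(u))
\]
vanishes on $E\times\{0\}$ and is the normal rotation field on
$E\times\{|u|\le1/4\}$, which we take as one of the $k$-tubes. Its other
zeros have $\sigma=0$ and form a compact subset of the connected open
set
\[
 U=\{|\sigma|<1/2,\ 1/3<|u|<2/3\}.
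\]
Their total index is the index of $V_1$ on the shell, which is
$-1-1=-2$. Applying Lemma~\ref{lem:tubes} in $U$ gives $Z$.

\textit{2. The remaining normal directions.}
Let $\psi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1/2]$ and to
$0$ on $[1,\infty)$. In the coordinates $((\sigma,u),w)$ put
\begin{equation}\label{eq:normal-extension}
 Y=\bigl(\psi(|w|)Z+(1-\psi(|w|))(0,Lu),\ iw\bigr).
\end{equation}
This field is $H$-invariant and equals $(0,V)$ where $|u|\ge1$ or
$|w|\ge1$. It vanishes exactly where $w=0$ and $Z=0$.

If $u'$ is the normal coordinate of one of the $k$-tubes from Step~1,
then $\{|(u',w)|\le1/2\}$, rescaled, is a tube. On it $Y$ is the normal
rotation field and $H$ acts diagonally. Note that the normal space is
again $\C^l$, whatever the value of $k$.

After treating all the orbits of zeros, we have an invariant field $Y$
on $\Sigma\times\C^l$ and a finite family of disjoint tubes permuted by
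$A$, whose cores form the zero set of $Y$. The stabilizer of each tube
is the stabilizer of a point of $\C^l$. It is therefore a proper
subgroup of $A$, and its index is at least $3$.

\textit{3. Preserving volume.}
If $\Sigma$ is closed, let $Q$ be the complement of the cores in
$\Sigma\times\{|z|<1\}$.

If $\Sigma=E$, we first make $Y$ divergence-free for large $|\sigma|$.
On $\{|\sigma|\ge1/2\}$ it has the form
$(\kappa_1(z)\,i\sigma,V_2(z))$, with $\kappa_1\ge0$ and $V_2$ both
invariant. Let $\Omega$ be the open unit ball of $\C^l$ with the zeros
of $V$ removed. Near these zeros and near the unit sphere, $V_2$ is a
rotation field. So $\dv V_2$ has compact support in $\Omega$ and
integral zero.

Choose an invariant field $\zeta$, compactly supported in $\Omega$, with
$\dv\zeta=-\dv V_2$. Choose an invariant function $\kappa_2\ge0$,
compactly supported in $\Omega$ and positive on $\supp\zeta$. Add to $Y$
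the field
\[
 \eta(|\sigma|)\,\bigl(\kappa_2(z)\,i\sigma,\ \zeta(z)\bigr),
\]
where $\eta\ge0$ vanishes on $[0,1/2]$ and equals $1$ on $[3/4,\infty)$.
Wherever the added field is nonzero, the sum has a nonzero first
component. The added field also vanishes on thinner tubes. So the zero
set is unchanged, and the new $Y$ is divergence-free on
$\{|\sigma|\ge3/4\}$. Now let $Q$ be the complement of the cores in
$\{|\sigma|<1,\ |z|<1\}$.

In both cases $Q$ is connected, has dimension $e+2l\ge8$, and contains
the compact support of $\dv Y$. The integral of $\dv Y$ is zero, because
$Y$ is tangent to $\{|z|=1\}$ and, when $\Sigma=E$, to
$\{|\sigma|=1\}$. Apply Lemma~\ref{lem:divergence}, and thin the tubes
so that they avoid the support of the correction. Call the resulting
field $Y$ again, and let $\cT_\Sigma$ be the family of thinned tubes.

\textit{4. The action.}
The field $Y$ equals $(0,iz)$ on $\{|z|\ge1\}$. When $\Sigma=E$, it also
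preserves $|\sigma|$ on $\{|\sigma|\ge1\}$. Hence it is complete. Write
$\bar\gamma$ for the class of $\gamma\in\Z^2$ in $A$ and set
\begin{equation}\label{eq:model-action}
 \rho_\Sigma(\gamma)=\bar\gamma\circ\exp(\tau(\gamma)Y).
\end{equation}
This is a volume-preserving action, since $Y$ is invariant and
divergence-free.

The flow preserves each tube, so $\rho_\Sigma$ permutes the tubes as $A$
does. On $\{|z|\ge1\}$, and on each tube for its stabilizer, the action
is diagonal. Each weight is the product of $e^{i\tau}$ and a character
of finite order, and so has infinite image. This proves (i) and (ii).

A point with finite orbit is fixed by a subgroup of finite index in
$105\Z^2$. It is then fixed by a dense set of times of the flow, and so
is a zero of $Y$. This proves (iii). Property (iv) holds by
construction.
\end{proof}

\part{Iteration}\label{part:iteration}

\section{Two generators}\label{sec:two}

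In this section and the next, $N$ denotes either a closed connected
manifold of dimension $e+2l$ with even Euler characteristic and a given
volume, or the space $E\times\C^l$.

\subsection{The initial flow}

\begin{lemma}\label{lem:initial}
There are a complete divergence-free field $Y_0$ on $N$ and a finite
family $\cT_1$ of disjoint tubes such that $Y_0=(0,iz)$ on each tube and
$Y_0$ vanishes only on the cores. If $N$ is closed, the tubes lie in one
coordinate ball.
\end{lemma}

\begin{proof}
For $E\times\C^l$ take $Y_0=(0,iz)$ and the single tube
$E\times B_3^l$. If $N$ is closed, every field has the even index
$\chi(N)$, so Lemma~\ref{lem:tubes} applies with $U=N$ and $k=l$. Then
apply Lemma~\ref{lem:divergence}, for the trivial action, on the
complement of the cores, and thin the tubes.
\end{proof}

\subsection{Changing an action inside tubes}\label{sec:induction}
Suppose that an action of $\Z^2$ permutes a finite family of disjoint
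tubes. Let $T$ be one of them, with stabilizer $K$, and let
$\gamma_1=0,\gamma_2,\dots,\gamma_s$ represent $\Z^2/K$. Parametrize
$\gamma_iT$ by composing the parametrization of $T$ with $\gamma_i$. If
\[
 \gamma+\gamma_i=\gamma_j+\delta,\qquad \delta\in K,
\]
then $\gamma:\gamma_iT\to\gamma_jT$ is given in these coordinates by the
action of $\delta$ on $T$.

Now replace the action of $K$ on $T$ by another smooth volume-preserving
action that agrees with it on $\{|z|\ge2\}$. The same rule defines a new
action of $\Z^2$ on $\bigcup_i\gamma_iT$, namely the induced action. It
agrees with the old one near the boundaries of the tubes. So it extends
by the old action to a smooth volume-preserving action on the whole
manifold.

\subsection{Increasing the periods}

\begin{proposition}\label{prop:two}
For every $j\ge0$ there is a smooth volume-preserving action of $\Z^2$
on $N$ that permutes a finite family of disjoint tubes, such that:
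\begin{enumerate}[label=\textnormal{(\roman*)}]
\item the stabilizer of each tube has index at least $3^j$ and acts on
it by an irrational diagonal action;
\item every point outside the cores has an infinite orbit.
\end{enumerate}
In particular, every orbit has at least $3^j$ points.
\end{proposition}

\begin{proof}
For $j=0$ take $\gamma\mapsto\exp(\tau(\gamma)Y_0)$ and the family
$\cT_1$.

Assume the statement for $j$, and choose one tube $T$ in each orbit of
tubes. Let $\Sigma$ be its base and $K$ its stabilizer, and fix an
isomorphism $K\cong\Z^2$. We then have two irrational elements of
$\Hom(K,\T^l)$. One is the present action on $T$. The other is the
action of $\rho_\Sigma$ on $\{|z|\ge1\}$.

The group $\Hom(K,\T)$ is a two-dimensional torus, and only countably
many of its points are characters with finite image. Any two other
points are joined by a smooth path that avoids this countable set.
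Applying this to each coordinate, we obtain a smooth path
$(t_r)_{1\le r\le3}$ of irrational elements of $\Hom(K,\T^l)$. We take
it equal to the weights of $\rho_\Sigma$ for $r\le3/2$ and to the
present weights for $r\ge2$.

Let $K$ act on $T(1)$ by $\rho_\Sigma$, and on the rest of $T$ by
\[
 \delta\cdot(\sigma,z)=(\sigma,t_{|z|}(\delta)z).
\]
This action is smooth. It preserves volume, because on the shell it acts
isometrically on each sphere $\{|z|=r\}$. Every point of the shell has
an infinite orbit.

Extend the action as in \S\ref{sec:induction}. The new family consists
of the tubes of $\cT_\Sigma$, viewed in $T$, and their translates. By
Proposition~\ref{prop:model}, their stabilizers have index at least $3$
in $K$, and (i) and (ii) hold for $j+1$.
\end{proof}

\section{Infinitely many generators}\label{sec:infinite}

The construction above changes the generators at every stage, and there
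is no reason for them to converge smoothly. We now introduce two new
generators at each stage and never change them afterwards, so no limit
has to be taken.

A \emph{radial twist} is a map
$(\sigma,z)\mapsto(\sigma,t(|z|)z)$, where $t$ is a smooth function with
values in $\T^l$ that is constant near $0$. Radial twists preserve
volume and commute with one another.

\begin{lemma}\label{lem:cutoff-model}
For each base $\Sigma$ there are a smooth volume-preserving action
$\beta_\Sigma$ of $\Z^2$ on $\Sigma\times\C^l$ and parametrizations of
the tubes of $\cT_\Sigma$ such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item each element is a radial twist on $\{|z|\ge1\}$ and is the
identity on $\{|z|\ge5/2\}$;
\item each element maps every tube of $\cT_\Sigma$ onto one with the
same base, by a radial twist in the tube coordinates that is the
identity for $|z|\le1$;
\item no tube of $\cT_\Sigma$ is invariant under the whole action;
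\item every point of
$\{|z|\le2\}\setminus\bigcup_{T\in\cT_\Sigma}T(2)$ has an infinite
orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from $\rho_\Sigma$, and recall that $\Hom(K,\T^l)$ is connected
when $K\cong\Z^2$. On $\{2\le|z|\le5/2\}$, deform the weights to the
trivial ones along a smooth path parametrized by $|z|$. This gives (i).

In one tube of each orbit, deform the weights of the stabilizer in the
same way, so that they are trivial for $|z|\le1$ and unchanged for
$|z|\ge2$. Extend this as in \S\ref{sec:induction}, and use the
parametrizations chosen there. This gives (ii).

The permutation of the tubes has not changed, so (iii) holds. The set in
(iv) is invariant and contains no core, and on it the action is still
$\rho_\Sigma$.
\end{proof}

We fix these actions and parametrizations for the three bases.

\begin{proposition}\label{prop:infinite}
There is a countable abelian group of smooth volume-preserving
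diffeomorphisms of $N$ with no finite orbit.
\end{proposition}

\begin{proof}
\textit{1. Nested tubes and generators.}
Let $Y_0$ and $\cT_1$ be as in Lemma~\ref{lem:initial}. On each tube,
multiply $Y_0$ by a smooth function of $|z|$ that vanishes for $|z|\le1$
and equals $1$ for $|z|\ge2$. The new field $Y_0'$ is still complete and
divergence-free. Put
\[
 \beta_0(\gamma)=\exp(\tau(\gamma)Y_0').
\]

Given $\cT_j$, define $\cT_{j+1}$ by placing the family $\cT_\Sigma$
inside each $T\in\cT_j$, where $\Sigma$ is the base of $T$. The new
tubes are parametrized by composition. Each $\cT_j$ is a finite family
of disjoint tubes, and each tube of $\cT_{j+1}$ lies in $T(1)$ for some
$T\in\cT_j$.

For $j\ge1$, let $\beta_j$ be the action of $\Z^2$ that equals
$\beta_\Sigma$ on each tube of $\cT_j$ with base $\Sigma$, and is
trivial elsewhere. It is smooth by Lemma~\ref{lem:cutoff-model}(i), and
it preserves volume. Let $G$ be the group generated by
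$\beta_j(\Z^2)$ for all $j\ge0$.

\textit{2. Commutation.}
Let $g\in\beta_i(\Z^2)$ and $h\in\beta_j(\Z^2)$ with $i<j$. The map $g$
permutes the tubes of $\cT_{i+1}$, and $h$ is the identity outside them.
So it suffices to check commutation on these tubes.

The map $h$ preserves each of them. Its expression $h_\Sigma$ in the
tube coordinates depends only on the base $\Sigma$. It preserves
$\{|z|\le1\}$ and is a radial twist on $\{|z|\ge1\}$. This follows from
Lemma~\ref{lem:cutoff-model}(i) if $j=i+1$. If $j>i+1$, then $h_\Sigma$
is the identity on $\{|z|\ge1\}$.

The map $g$ sends each tube of $\cT_{i+1}$ to one with the same base, by
a radial twist $t$ that is the identity on $\{|z|\le1\}$. Thus $t$ and
$h_\Sigma$ commute on $\{|z|\le1\}$ because $t$ is the identity, and on
$\{|z|\ge1\}$ because both are radial twists. Hence $gh=hg$, and $G$ is
abelian.

\textit{3. Orbits.}
Put $C_0=N$ and $C_j=\bigcup_{T\in\cT_j}T(2)$ for $j\ge1$. These sets
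decrease. If $x\in C_j\setminus C_{j+1}$, then the $\beta_j$-orbit of
$x$ is infinite. For $j=0$ this holds because $Y_0'(x)\ne0$, and for
$j\ge1$ it is Lemma~\ref{lem:cutoff-model}(iv).

Otherwise $x$ lies in a nested sequence of tubes $T_j\in\cT_j$. By
Lemma~\ref{lem:cutoff-model}(iii), for each $j\ge1$ some
$g_j\in\beta_j(\Z^2)$ moves $T_{j+1}$ to another tube inside $T_j$. Then
\[
 g_j(x)\in T_j\setminus T_{j+1}.
\]
These points are pairwise distinct, so the orbit of $x$ is infinite.
\end{proof}

\section{Completion of the proofs}\label{sec:completion}

\begin{proof}[Proof of Theorems~\ref{thm:no-finite-orbit}
and~\ref{thm:two-generators}]
Let $n\ge n_0$, with $n_0$ as in \eqref{eq:n0}.

\textit{1. Closed manifolds.}
If $n$ is even, take $e=n-2l$ and $N=M$. The theorems are then
Propositions~\ref{prop:infinite} and~\ref{prop:two}, the latter with
$3^j>q$.

If $n$ is odd, then $M$ has a nowhere vanishing vector field $Y$. By
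Lemma~\ref{lem:divergence} we may take it divergence-free. The action
$\gamma\mapsto\exp(\tau(\gamma)Y)$ of $\Z^2$ has no finite orbit.

\textit{2. Balls.}
Take $e=6$ and $N=E\times\C^l$. We check that the actions of
Propositions~\ref{prop:two} and~\ref{prop:infinite} preserve
\begin{equation}\label{eq:invariants}
 \max\{|z|,1\}\qquad\text{and}\qquad\max\{|\sigma|,1\}.
\end{equation}
On $\{|z|\ge1\}$ they consist of radial twists, since all tubes after
the first lie in $\{|z|<1\}$. This gives the first invariant.

For the second, Proposition~\ref{prop:model}(iv) shows by induction that
all tubes are straight. It also shows that the identifications of
\S\ref{sec:induction} between tubes with base $E$ preserve $\sigma$.
Modifications in tubes with closed base take place in $\{|\sigma|<1\}$.
Modifications in tubes with base $E$ use only $\rho_E$ and radial
twists, and these preserve $\max\{|\sigma|,1\}$.

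Let $b:[0,\infty)\to[0,\infty)$ be smooth and convex, with zero set
$[0,1]$. Extend the actions to $N\times\R^{n-n_0}$, trivially on the
last factor. By \eqref{eq:invariants} they preserve
\[
 D=\{(\sigma,z,y):b(|\sigma|)+b(|z|)+|y|^2\le1\}.
\]
This is a compact convex body in $\R^n$ with smooth boundary, so it is
diffeomorphic to the closed $n$-ball. By Moser's theorem for manifolds
with boundary \cite{Banyaga}, the diffeomorphism can be chosen to carry
Lebesgue volume to a constant multiple of the given volume. Restricting
the actions to $D$ proves both theorems for the ball.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:isotopy}]
A subgroup of finite index in $G$ also has no finite orbit. So it is
enough to show that $G$ has finite image in $\pi_0\Diff(M)$.

For the ball, $\pi_0\Diff(M)$ has order two by Cerf's theorem
\cite{Cerf}. If $M$ is closed and $n$ is odd, then $G$ lies in a flow.
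If $M$ is closed and $n$ is even, then $\beta_0(\Z^2)$ lies in a flow,
and all the other generators are supported in one coordinate ball. The
group of isotopy classes of compactly supported diffeomorphisms of
$\R^n$ is the group of homotopy $(n+1)$-spheres \cite{Cerf}, which is
finite \cite{KM}.
\end{proof}

\end{document}
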